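\documentclass[amsmath,amssymb]{revtex4}
\newcommand\oprod[2]{\ensuremath{|#1\rangle\langle#2|}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mc}{\mathrm{mc}}

\begin{document}
\title{Decoy-state quantum key distribution with biased bases and an uncalibrated receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 4-intensity protocol of Yu, Zhou and Wang allows the yields to depend on the measurement basis. The observed error rate then no longer determines the phase error rate, and existing finite-key proofs close this gap by taking calibrated values or ranges of the receiver parameters as inputs. We show that a passive four-detector receiver needs no such calibration. Its splitting ratio, efficiencies, dark count rates and action on the encoded qubit may all be unknown. The only receiver parameter in our formulas is a bound $\delta$ on how much its relative response varies with time or with the other degrees of freedom of the light. We give an explicit key length that is composably secure against coherent attacks, with no vacuum source, no additional hardware and no limit on the number of photons Eve sends. For $\delta=0$, no dark counts and equally efficient key detectors, the asymptotic secrecy per sifted single photon is the ideal value $1-H(e)$, whatever the efficiency ratio of the two bases. No calibration could improve this value. The key has to be taken from Bob's bits: we give an attack showing that the same statement is false for Alice's bits.
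\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Quantum key distribution (QKD) lets Alice and Bob establish a secret key over a channel controlled by an eavesdropper, Eve~\cite{BB84}. Practical systems use weak laser pulses. The decoy-state method~\cite{H03,W05,LMC05} protects them against photon-number splitting, and a biased choice of bases raises their key rate~\cite{LCA05,Wei13}.

Yu, Zhou and Wang~\cite{YZW} observed that yields measured in different bases need not be equal. They used instead the fact that single photons prepared in different bases, but measured in the same basis, have the same yield. This led to a 4-intensity protocol without a vacuum source, later demonstrated with a passive four-detector receiver and efficiency ratios up to ten~\cite{Liu19}. Their key rate formula still equates the phase error rate in the $Z$ basis with the error rate in the $X$ basis. The usual justification of that step requires basis-independent detection~\cite{KP03}.

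Security with unequal detectors has been studied in depth. Asymptotic rates are known for a characterized mismatch~\cite{Fung09,BT19,Zhang21}. Finite-key proofs for active receivers assume tolerances on efficiencies and dark counts~\cite{Tup25,Sixto26}. For passive receivers, Ref.~\cite{KMT26} needs the effective splitting ratio, and Refs.~\cite{WTN25,Wie26} need intervals for the splitting ratio, the efficiencies and the dark counts. These inputs are essential to the proofs. For instance, the multi-photon estimate of Ref.~\cite{WTN25} rests on an eigenvalue bound $2\eta_{\min}^2\bar s(1-\bar s)$, with $\eta_{\min}$ the smallest efficiency and $\bar s$ the most unbalanced splitting ratio allowed. This bound vanishes when the intervals are unrestricted.

Calibration can be avoided at a price. One may change to a measurement-device-independent setup~\cite{LCQ12}, put a light source in the receiver~\cite{MMS17}, or accept a limited tolerance to loss~\cite{Ioa22}. Grasselli {\em et al.}~\cite{Gra25} add a trusted tunable beam splitter, which also reveals mode-dependent mismatch, and prove asymptotic security against collective attacks. Closest in spirit to our work are the proofs that assume only a qubit dimension~\cite{Yin14,WP15,Woo16}. In particular, Yin {\em et al.}~\cite{Yin14} use mismatched-basis counts to handle uncharacterized BB84 devices, assuming that Bob receives a qubit and measures it projectively.

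In this paper we prove finite-key security of the 4-intensity protocol with a passive receiver whose static parameters are completely unknown. To our knowledge, this is the first such proof that needs neither calibration nor extra hardware. It has three ingredients. First, comparing the counts of {\em one} detector for two preparations certifies the purity of the received qubit. Second, the observed counts certify that multi-photon arrivals cause multiple clicks. Third, a total-spin argument turns purity into a finite-size bound on Eve's ability to guess Bob's bits.

We build on several known ideas. Mismatched-basis counts were combined with reverse reconciliation, for ideal devices, in Ref.~\cite{WMU08}. Multiple clicks bound multi-photon arrivals in characterized receivers~\cite{Zhang21,KL24,WTN25}. The total spin estimates the spectrum of a qubit~\cite{KW01}, and permutation symmetry underlies the security framework of Ref.~\cite{Mat25}. Our decoy-state estimates are those of Ref.~\cite{YZW}, applied to each detector separately.

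Section~\ref{sec:formulas} explains the difficulty and states the protocol and its key length. Section~\ref{sec:proof} proves security. In Sec.~\ref{sec:rates} we evaluate the key rate and compare it with an upper bound. Section~\ref{sec:conclusion} concludes.

\section{The difficulty with an uncalibrated receiver and the new formulas}\label{sec:formulas}
We label both the states and the detectors by $j\in\{0,1,+,-\}$, and write $\bar j$ for the other label of the same basis. The letter $x$ ranges over $\{+,-\}$. The binary entropy is $H(\cdot)$, and $\log$ is to base 2.

\subsection{A counterexample and the main idea}\label{subsec:idea}
For the moment, consider single photons and no dark counts. Detector $j$ is described by an unknown operator $A_j\geq0$ on the qubit.

A zero error rate in the $X$ basis does not make Alice's bit secret, even if all counts look ideal. Let Eve apply $|\pm\rangle\mapsto|\pm\rangle|E_\pm\rangle$ with $\langle E_+|E_-\rangle=v\in(0,1)$. For $0<u<1$, let
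\begin{equation}
A_\pm=\eta_X\oprod{\pm}{\pm},\qquad
A_{0},A_1=\frac{\eta_Z}{2}\left(I+uY\pm\sqrt{1-u^2}\,Z\right),
\end{equation}
where $Y,Z$ are Pauli matrices. The four received states have no $Y$ component. All sixteen click probabilities therefore equal those of a receiver with perfect optics, with error rate zero in the $X$ basis and $(1-v\sqrt{1-u^2})/2$ in the $Z$ basis. However, given Alice's $Z$ bit $a$ and a click in the $Z$ arm, Eve's state is proportional to
\begin{equation}
\oprod{E_+}{E_+}+\oprod{E_-}{E_-}+(-1)^a u\left(\langle-|Y|+\rangle\,\oprod{E_+}{E_-}+{\rm h.c.}\right).
\end{equation}
This state depends on $a$. Alice's bit thus has less than one bit of secrecy, although the factor $1-H(e_1^X)$ of Ref.~\cite{YZW} equals one.

Bob's bit behaves better. Put $F=A_0+A_1$ and $\tilde A_j=F^{-1/2}A_jF^{-1/2}$. If Bob receives $\rho_x$ when Alice sends $x$, put $\sigma_x=F^{1/2}\rho_xF^{1/2}$. Detector $j$ clicks with probability $w_{x,j}=\tr(\sigma_x\tilde A_j)$, which lies between $\lambda_{\min}(\sigma_x)\tr\tilde A_j$ and $\lambda_{\max}(\sigma_x)\tr\tilde A_j$. The unknown trace cancels when we compare two preparations at the same detector:
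\begin{equation}\label{eq:idea}
\lambda_{\min}(\sigma_{\bar x})\leq r\,\lambda_{\max}(\sigma_x),\qquad r=\max_x\frac{w_{\bar x,x}}{w_{x,x}}.
\end{equation}
Adding the two inequalities shows that the smaller eigenvalues carry at most a fraction $r/(1+r)$ of the total weight. By the Holevo bound and concavity, Eve's information on Bob's $Z$ outcome, given Alice's label $X_A$, is at most $H(r/(1+r))$. Hence
\begin{equation}\label{eq:preview}
H(Z_B|E)\geq H(Z_B|X_A)-H\!\left(\frac{r}{1+r}\right).
\end{equation}
The first term on the right is read off from photons prepared in $X$ and measured in $Z$. The bound also holds when Alice prepares in $Z$, because her average single-photon state is the same. So the identity of Ref.~\cite{YZW} applies to the whole joint state of Bob and Eve, and not only to yields.

We now extend Eq.~(\ref{eq:preview}) to laser pulses, dark counts, multi-photon arrivals and coherent attacks on finitely many rounds.

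\subsection{Devices and protocol}\label{subsec:model}
{\em Source.} In each of $N$ rounds, Alice independently picks a source $v\in\{Z_1,Z_2,X_1,X_2,K\}$ with probability $p_v>0$, and a uniformly random state $\phi$ of its basis. The key source $K$ uses the $Z$ basis, and the other four are test sources. The photon number $k$ is Poissonian with known mean $\mu_v>0$, where $\mu_{\alpha_1}<\mu_{\alpha_2}$ for $\alpha=Z,X$. Taking $\mu_K=\mu_{Z_2}$ gives the four intensities of Ref.~\cite{YZW}. Each pulse is a mixture of states $\rho_{k,\phi}$ that do not depend on $v$, and $\rho_{0,\phi}$ is the vacuum. Apart from this we assume only
\begin{equation}\label{eq:source}
\rho_{1,0}+\rho_{1,1}=\rho_{1,+}+\rho_{1,-}.
\end{equation}

{\em Receiver.} Bob has a memoryless passive linear optical network followed by four threshold detectors. It leaks nothing to Eve. A photon has Hilbert space $\mathbb C^2\otimes\mathcal K$, where $\mathcal K$ contains its arrival time, spectrum and all other degrees of freedom. Linearity means that each arriving photon is measured separately by operators $\Gamma_0,\Gamma_1,\Gamma_+,\Gamma_-$ and $I-\Gamma$, where $\Gamma=\sum_j\Gamma_j\leq I$. Outcome $j$ means absorption in detector $j$. A detector clicks if it absorbs a photon or has a dark count. Dark counts are independent of the light and of each other.

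We assume that there exist fixed operators $A_j\geq0$ on $\mathbb C^2$ and fixed numbers $d_j$ with the following property. In each round there is an operator $C\geq0$ on $\mathcal K$ such that, for all $j$,
\begin{equation}\label{eq:model}
(1-\delta)\Gamma_j\leq A_j\otimes C\leq\Gamma_j,\qquad
(1-\delta)d_j\leq\Pr[\text{dark count at }j]\leq d_j .
\end{equation}
Within these limits, the receiver may change from round to round, and Eve may select it through a classical input. {\em Alice and Bob know only $\delta\in[0,1)$.} Eve may know all parameters and may send any number of photons.

A receiver with any fixed splitting ratio, efficiencies, dark count rates, polarization-dependent losses and analyzer errors has $\delta=0$. Some assumption on mode dependence is unavoidable: if Eve can switch off either basis by her choice of mode, the faked-state attack breaks the protocol~\cite{MAS06}.

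{\em Processing.} After all pulses have been measured, Alice announces her sources. For test rounds, she announces $\phi$ and Bob announces his click pattern. A $K$ round is kept if exactly one detector clicked and it was detector $0$ or $1$. Bob announces the kept rounds, and {\em his} outcomes form the raw key. He sends $\lambda_{\rm EC}$ bits for error correction, where $\lambda_{\rm EC}$ is a function of the announcements. He also sends a two-universal hash of $\lceil\log(1/\epsilon)\rceil$ bits, where $0<\epsilon<1$. They abort if Alice's corrected string has a different hash. Otherwise they apply two-universal hashing to obtain $\ell$ bits, with $\ell$ defined below.

\subsection{The key length}\label{subsec:length}
To account for statistical fluctuations, define
\begin{gather}
\Lambda=\ln\frac{300(N+1)}{\epsilon^2},\qquad
[y]_\pm=\Big(\max\big\{0,\sqrt{\max\{y,0\}}\pm\sqrt\Lambda\big\}\Big)^2,\\
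\xi=\frac{\sqrt{2\Lambda/N}}{\min\{p_Ke^{-\mu_K},\,p_K\mu_Ke^{-\mu_K},\,p_{Z_2},\,p_{X_2}\}},\qquad
\theta=\frac{1+\xi}{(1-\xi)(1-\delta)} .
\end{gather}
We take $N$ large enough that $\xi<1$.

Five events $O$ are counted. Event $j$ is that detector $j$ clicks, whatever the others do. Event $\mc$ is that at least two detectors click. Let $N_{v,\phi}(O)$ be the number of rounds with test source $v$, state $\phi$ and event $O$, and set
\begin{equation}
\underline S_{v,\phi}(O)=\frac{2[N_{v,\phi}(O)]_-}{p_vN},\qquad
\overline S_{v,\phi}(O)=\frac{2[N_{v,\phi}(O)]_+}{p_vN}.
\end{equation}
We also write $\underline Q_{v,\phi}=e^{\mu_v}\underline S_{v,\phi}$ and $\overline Q_{v,\phi}=e^{\mu_v}\overline S_{v,\phi}$. The bounds on the vacuum yield are
\begin{equation}\label{eq:s0}
s_0^U(O)=\min_{v,\phi}\overline Q_{v,\phi}(O),\qquad
s_0^L(O)=\max_{\alpha,\phi}\left\{0,\ \frac{\mu_{\alpha_2}\underline Q_{\alpha_1,\phi}(O)-\mu_{\alpha_1}\overline Q_{\alpha_2,\phi}(O)}{\mu_{\alpha_2}-\mu_{\alpha_1}}\right\}.
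\end{equation}
Write $\nu=\mu_{X_1}$ and $\mu=\mu_{X_2}$. Given a vacuum yield $s$, the bounds on the single-photon yield of state $x$ are
\begin{equation}\label{eq:s1}
U_x(O;s)=\frac{\overline Q_{X_1,x}(O)-s}{\nu},\qquad
L_x(O;s)=\frac{\mu^2\underline Q_{X_1,x}(O)-\nu^2\overline Q_{X_2,x}(O)-(\mu^2-\nu^2)s}{\mu\nu(\mu-\nu)} .
\end{equation}

Four observed {\em contrasts} replace the calibration data. With $\alpha$ the basis of $j$, they are
\begin{equation}\label{eq:gamma}
\gamma_j=\frac{\underline S_{\alpha_2,j}(j)-\overline S_{\alpha_2,j}(\bar j)-\overline S_{\alpha_2,j}(\mc)-\theta s_0^U(j)}{\sum_{j'}\overline S_{\alpha_2,j}(j')}-\delta ,
\end{equation}
where $j'$ runs over the four detectors. Put $g_0=g_1=(1-\delta)\gamma_+\gamma_-$ and $g_+=g_-=(1-\delta)\gamma_0\gamma_1$. The bounds on the probabilities $w_{x,j}$ are
\begin{equation}\label{eq:w}
w^U_{x,j}(s)=U_x(j;s),\qquad
w^L_{x,j}(s)=(1-\delta)\left[L_x(j;s)-\theta s-\frac{U_x(\mc;s_0^L(\mc))}{g_j}\right].
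\end{equation}
As in Ref.~\cite{YZW}, we treat the vacuum yield as a common variable, and set
\begin{equation}\label{eq:r}
r=\max_x\ \max_{s_0^L(x)\leq s\leq s_0^U(x)}\frac{w^U_{\bar x,x}(s)}{w^L_{x,x}(s)} .
\end{equation}
Let $N_1=Np_K\mu_Ke^{-\mu_K}/2$. For $j=0,1$ define
\begin{equation}\label{eq:box}
n^L_{x,j}=\big[N_1w^L_{x,j}(s_0^U(j))\big]_-,\qquad
n^U_{x,j}=\big[N_1w^U_{x,j}(s_0^L(j))\big]_+,\qquad
m^L=\sum_{x}\sum_{j=0,1}n^L_{x,j}.
\end{equation}
Finally, put
\begin{gather}
e^U=\sin^2\min\left\{\frac\pi4,\ \arctan\sqrt r+\arcsin\sqrt{\frac{4\Lambda}{m^L}}\right\},\label{eq:eU}\\
H_*=\min_{n^L_{x,j}\leq n_{x,j}\leq n^U_{x,j}}\ \sum_x n_x\left[H\!\left(\frac{n_{x,0}}{n_x}\right)-H(e^U)\right],\qquad n_x=n_{x,0}+n_{x,1}.\label{eq:Hstar}
\end{gather}
Terms with $n_x=0$ are zero. The inner maximum in Eq.~(\ref{eq:r}) is attained at an end point. The function in Eq.~(\ref{eq:Hstar}) is concave, so its minimum is at one of sixteen corners.

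We say that the data {\em pass} if all $\gamma_j>0$, both $w^L_{x,x}(s_0^U(x))>0$, $m^L\geq4\Lambda$, and none of the intervals in Eqs.~(\ref{eq:s0}) and (\ref{eq:box}) is empty. If they do not pass, $\ell=0$. If they pass,
\begin{equation}\label{eq:ell}
\ell=\max\left\{0,\ \left\lfloor H_*-\lambda_{\rm EC}-6\log(N+1)-3\log(1/\epsilon)\right\rfloor\right\}.
\end{equation}

\medskip
\noindent{\bf Theorem.} {\em For every source and receiver as in Sec.~\ref{subsec:model}, and for every attack, the protocol is $\epsilon$-correct and $3\epsilon$-secret.}
\medskip

Secrecy has its usual composable meaning. It is the trace distance between the joint state of Bob's key and Eve's system, including all public messages, and the state in which the key is replaced by an independent uniform string of the same length.

\section{Proof of security}\label{sec:proof}
Correctness follows from the verification hash. We prove secrecy in four steps.

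\subsection{Statistical fluctuations and averaged yields}\label{subsec:stat}
We use a standard martingale bound (cf.~Ref.~\cite{Fre73}). Let $n$ count the rounds in which some event occurs. Let $M$ be the sum over rounds of its conditional probability given the past. Then
\begin{equation}\label{eq:conc}
\Pr\big[\,|\sqrt n-\sqrt M|>\sqrt\Lambda\,\big]\leq2(N+1)e^{-\Lambda}.
\end{equation}
Indeed, $\mathbb E\exp[\lambda n-(e^\lambda-1)M]\leq1$ for every real $\lambda$. Fix an integer $n'\geq1$ and $M'>0$ with $|\sqrt{n'}-\sqrt{M'}|=\sqrt\Lambda$, and take $e^\lambda=\sqrt{n'/M'}$. Suppose that $n=n'$ and that $M'$ lies between $n'$ and $M$. Since $\lambda\geq1-e^{-\lambda}$, the exponent is then at least $(\sqrt{n'}-\sqrt{M'})^2=\Lambda$. By Markov's inequality this has probability at most $e^{-\Lambda}$. For $n'=0$, let $\lambda\to-\infty$. Summing over $n'$ and $M'$ gives Eq.~(\ref{eq:conc}).

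In each single-photon $K$ round, let Alice prepare $\sum_x|x\rangle|\psi_x\rangle/\sqrt2$, where $|\psi_x\rangle$ purifies $\rho_{1,x}$, and send only the photon. By Eq.~(\ref{eq:source}) and Ref.~\cite{HJW93}, some measurement on the systems she keeps reproduces her real preparation and bit. That measurement can be postponed until error correction.

By an {\em estimation experiment} we mean a virtual run in which Alice measures the labels $x$ instead. Bob measures round by round, and uses his real measurement in the test rounds. Each pulse $i$ then has a type $\tau_i$, which is either the vacuum or a pair $(k,\phi)$ with $k\geq1$. The types are independent, with a common distribution $P$. Eve's input depends only on the types. We condition on all types at the start, and reveal the setting $(v,\phi)$ of round $i$ just before Bob measures that round. Given $\tau_i$, this setting is independent of Bob's input.

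Let $\rho_i$ be Bob's input in round $i$, conditioned on the types and the earlier rounds. For any event $O$ of his real measurement, with operator $E_i(O)$, define the averaged yield
\begin{equation}\label{eq:yield}
s_\tau(O)=\frac1{NP(\tau)}\sum_{i:\tau_i=\tau}\tr[\rho_iE_i(O)],\qquad
S_{v,\phi}(O)=\sum_{k\geq0}\frac{e^{-\mu_v}\mu_v^k}{k!}\,s_{k,\phi}(O),
\end{equation}
where $s_{0,\phi}=s_0$. The sum of conditional probabilities for the count $N_{v,\phi}(O)$ is exactly $Np_vS_{v,\phi}(O)/2$.

Let $\Omega$ be the certain event. Each of the seven numbers $s_0(\Omega)$, $s_{1,x}(\Omega)$ and $S_{\alpha_2,\phi}(\Omega)$ is an average of $N$ independent variables in $[0,1]$, divided by its mean. Each mean is at least half the denominator of $\xi$. By Hoeffding's inequality, each of the bounds
\begin{equation}\label{eq:norm}
s_0(\Omega)\geq1-\xi,\qquad s_{1,x}(\Omega)\leq1+\xi,\qquad S_{\alpha_2,\phi}(\Omega)\leq1+\xi
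\end{equation}
fails with probability at most $e^{-\Lambda}$.

Call a run {\em typical} if Eq.~(\ref{eq:norm}) holds and $|\sqrt n-\sqrt M|\leq\sqrt\Lambda$ for the 40 test counts and for four further counts specified in Sec.~\ref{subsec:spin}. In each estimation experiment,
\begin{equation}\label{eq:typ}
\Pr[\text{not typical}]\leq[88(N+1)+7]\,e^{-\Lambda}\leq\epsilon^2/3 .
\end{equation}

In a typical run, $\underline S\leq S\leq\overline S$. Write $Q_y=\sum_ky^ks_k/k!$ with all $s_k\geq0$. For $0<y<z$, comparison of coefficients gives
\begin{equation}
Q_y\geq s_0+ys_1,\qquad zQ_y-yQ_z\leq(z-y)s_0,\qquad
z^2Q_y-y^2Q_z\leq(z^2-y^2)s_0+yz(z-y)s_1 .
\end{equation}
Therefore, for the five counted events,
\begin{equation}\label{eq:decoy}
s_0^L(O)\leq s_0(O)\leq s_0^U(O),\qquad L_x(O;s_0(O))\leq s_{1,x}(O)\leq U_x(O;s_0(O)).
\end{equation}
Let $D_j$ be the event of a dark count at $j$. It forces a click, so $s_0(j)\geq(1-\delta)d_j(1-\xi)$. With Eq.~(\ref{eq:norm}) this gives
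\begin{equation}\label{eq:dark}
s_{1,x}(D_j)\leq\theta s_0(j),\qquad S_{\alpha_2,\phi}(D_j)\leq\theta s_0(j).
\end{equation}

\subsection{What the counts certify about the receiver}\label{subsec:receiver}
In this subsection the run is typical and the data pass. We embed Bob's $n$-photon space in $(\mathbb C^2\otimes\mathcal K)^{\otimes n}$. Events specifying which photons are absorbed where then have product operators. Inequalities between such operators carry over to the yields~(\ref{eq:yield}).

We first show that no detector can absorb nearly all the light of any input mode. Let $T=\sum_jA_j$, and let $\beta_j\in[0,1]$ be the least non-negative number with $A_j-A_{\bar j}\leq\beta_jT$. Put $b=\beta_j+\delta$. Equation~(\ref{eq:model}) gives
\begin{equation}
\Gamma_j-\Gamma_{\bar j}\leq(A_j-A_{\bar j})\otimes C+\delta\Gamma_j\leq b\,\Gamma .
\end{equation}
Eve cannot raise this contrast by sending more photons. By induction on $l\geq1$,
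\begin{align}
\Gamma_j^{\otimes(l+1)}-\Gamma_{\bar j}^{\otimes(l+1)}
&=\tfrac12\big(\Gamma_j^{\otimes l}-\Gamma_{\bar j}^{\otimes l}\big)\otimes(\Gamma_j+\Gamma_{\bar j})
+\tfrac12\big(\Gamma_j^{\otimes l}+\Gamma_{\bar j}^{\otimes l}\big)\otimes(\Gamma_j-\Gamma_{\bar j})\nonumber\\
&\leq b\,\Gamma^{\otimes(l+1)},\label{eq:tensor}
\end{align}
where we used $0\leq\Gamma_j^{\otimes l}+\Gamma_{\bar j}^{\otimes l}\leq\Gamma^{\otimes l}$.

Let $G_j$ be the event that at least one photon is absorbed and all absorbed photons reach $j$. Tensor the inequality with $I-\Gamma$ for each lost photon, and sum over the nonempty sets of absorbed photons. Any absorption causes a click, so for $S=S_{\alpha_2,j}$ we get
\begin{equation}
S(G_j)-S(G_{\bar j})\leq(\beta_j+\delta)\sum_{j'}S(j').
\end{equation}
A click at $j$ implies $G_j$, $D_j$ or $\mc$, and $G_{\bar j}$ implies a click at $\bar j$. By Eq.~(\ref{eq:dark}), the left side is thus at least the numerator in Eq.~(\ref{eq:gamma}). Hence $\beta_j\geq\gamma_j>0$ for every $j$.

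We now use that the encoding space has dimension two. If $-B\leq D\leq B$, then $|\det D|\leq\det B$, because $\|B^{-1/2}DB^{-1/2}\|\leq1$; singular $B$ follows by continuity. Since $\beta_0,\beta_1>0$, the matrix $A_0-A_1$ has eigenvalues of both signs. Consequently {\em $F=A_0+A_1$ is invertible}, and so is $T$. Take
\begin{equation}
D=T^{-1/2}(A_0-A_1)T^{-1/2},\qquad B=T^{-1/2}FT^{-1/2}\leq I .
\end{equation}
The eigenvalues of $D$ are $\beta_0$ and $-\beta_1$. Thus $\lambda_{\min}(B)\geq\det B\geq\gamma_0\gamma_1$, that is, $F\geq\gamma_0\gamma_1T$. By Eq.~(\ref{eq:model}), $\Gamma_0+\Gamma_1\geq(1-\delta)\gamma_0\gamma_1\Gamma$. The same argument applies to the $X$ detectors. For all $j$ we obtain
\begin{equation}\label{eq:gap}
\Gamma_j\leq(1-g_j)\Gamma,\qquad 0<g_j\leq1 .
\end{equation}

Let $G_j'$ be the part of $G_j$ in which at least two photons are absorbed. Equation~(\ref{eq:gap}) says that $g_j\Gamma_j\leq(1-g_j)(\Gamma-\Gamma_j)$. Replacing one factor of $\Gamma_j^{\otimes l}$ by $\Gamma-\Gamma_j$ gives $l\geq2$ disjoint events, each of which causes a multiple click. Therefore $2g_jE(G_j')\leq(1-g_j)E(\mc)$, and so
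\begin{equation}\label{eq:multi}
E(G_j')+E(\mc)\leq E(\mc)/g_j .
\end{equation}

Refine the single-photon outcome $\Gamma_j$ into $A_j\otimes C$ and the remainder. Call a round {\em clean at $j$} if it has no dark count and exactly one photon is absorbed, with outcome $A_j\otimes C$. Let $w_{x,j}$ be the yield $s_{1,x}$ of this event. A click at $j$ implies $D_j$, $\mc$, $G_j'$, or a single absorption at $j$ with no dark count. By Eq.~(\ref{eq:model}), the operator for ``clean at $j$'' is at least $1-\delta$ times that of the last event. Equations~(\ref{eq:decoy}), (\ref{eq:dark}) and (\ref{eq:multi}) now give
\begin{equation}\label{eq:wtrue}
w^L_{x,j}(s_0(j))\leq w_{x,j}\leq w^U_{x,j}(s_0(j)),\qquad
w_{\bar x,x}\leq r\,w_{x,x},\qquad w_{x,x}>0 .
\end{equation}

If $F$ is singular, we have shown that the data pass only in atypical runs. The test data have the same distribution in the real protocol, so a key is produced with probability at most $\epsilon^2/3$ and the theorem holds. From now on $F$ is invertible.

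\subsection{The total spin of the key qubits}\label{subsec:spin}
The operator for ``clean at $j$'' in round $i$ is $\Phi_i^*(A_j)$, where $\Phi_i^*$ is a completely positive map that does not depend on $j$. In the $n$-photon sector, $\Phi_i^*(A)$ is the probability of no dark count times
\begin{equation}
\sum_{l=1}^n(I-\Gamma)^{\otimes(l-1)}\otimes(A\otimes C)\otimes(I-\Gamma)^{\otimes(n-l)} .
\end{equation}
Let $\Phi_i$ be the adjoint map. Since $\Phi_i^*(F)\leq I$, the map $\Psi_i(\rho)=F^{1/2}\Phi_i(\rho)F^{1/2}$ is a quantum operation with a qubit output.

In single-photon $K$ rounds, we replace the two outcomes ``clean at $0$'' and ``clean at $1$'' by the operation $\Psi_i$. Call the round {\em good} if $\Psi_i$ occurs. Measuring its qubit with $\{\tilde A_0,\tilde A_1\}$, where $\tilde A_j=F^{-1/2}A_jF^{-1/2}$, restores Bob's real measurement. Let $n_x$ be the number of good rounds with label $x$, and let $m=n_++n_-$.

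In an estimation experiment, put
\begin{equation}
\sigma_x=\frac1{NP(1,x)}\sum_{i:\tau_i=(1,x)}\Psi_i(\rho_i),
\end{equation}
so that $w_{x,j}=\tr(\sigma_x\tilde A_j)$ for all four $j$. Suppose every good qubit is measured with the same two-outcome measurement $\{B_0,B_1\}$. The number $n_{x,b}$ of good rounds with label $x$ and outcome $b$ has sum of conditional probabilities $M_{x,b}=N_1\tr(\sigma_xB_b)$. These are the four further counts in the definition of a typical run. We consider three experiments.

The first uses the real measurement $B_b=\tilde A_b$. Then $M_{x,b}=N_1w_{x,b}$. Both bounds in Eq.~(\ref{eq:w}) decrease with $s$, so in a typical run that passes,
\begin{equation}\label{eq:inbox}
n^L_{x,b}\leq n_{x,b}\leq n^U_{x,b}\qquad\text{for all }x,b .
\end{equation}

The other two experiments, one for each $x$, measure in an eigenbasis of $\tilde A_x=a_0B_0+a_1B_1$. This basis depends only on the device. In a typical run that passes, Eq.~(\ref{eq:wtrue}) gives $a_0+a_1>0$ and $\sum_ba_bM_{\bar x,b}\leq r\sum_ba_bM_{x,b}$. Hence $\min_bM_{\bar x,b}\leq r\max_bM_{x,b}$, and
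\begin{equation}\label{eq:counts}
\sqrt{\min_bn_{\bar x,b}}\leq\sqrt{r\max_bn_{x,b}}+(1+\sqrt r)\sqrt\Lambda .
\end{equation}

These two measurements need not commute, but the total spin lets us combine them. Write the total spin of the $n_x$ good qubits with label $x$ as $n_x/2-\kappa_x$, where $\kappa_x$ is an integer in $[0,n_x/2]$. It commutes with the numbers of outcomes in any orthonormal basis, and both of these numbers lie in $[\kappa_x,n_x-\kappa_x]$. For fixed labels and announcements, the projector on violations of
\begin{equation}\label{eq:kappa}
\sqrt{\kappa_{\bar x}}\leq\sqrt{r(n_x-\kappa_x)}+(1+\sqrt r)\sqrt\Lambda
\end{equation}
is therefore dominated by the projector on violations of Eq.~(\ref{eq:counts}). Suppose that the labels and the two total spins are measured. By Eq.~(\ref{eq:typ}), the probability that the data pass while Eq.~(\ref{eq:kappa}) fails for some $x$ is at most $2\epsilon^2/3$. This is the finite-size form of Eq.~(\ref{eq:idea}).

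If Eq.~(\ref{eq:kappa}) holds for both $x$, the triangle inequality in $\mathbb R^2$ gives, with $\kappa=\kappa_++\kappa_-$,
\begin{equation}
\sqrt\kappa\leq\sqrt{r(m-\kappa)}+(1+\sqrt r)\sqrt{2\Lambda}.
\end{equation}
Write $\kappa/m=\sin^2\chi$ with $0\leq\chi\leq\pi/4$, and let $\omega=\arctan\sqrt r$. Multiplying by $\cos\omega/\sqrt m$ yields
\begin{equation}
\sin(\chi-\omega)\leq(\cos\omega+\sin\omega)\sqrt{2\Lambda/m}\leq\sqrt{4\Lambda/m}.
\end{equation}
Thus $\kappa/m\leq e^U$ whenever $m\geq m^L$.

\subsection{Privacy amplification}\label{subsec:pa}
Give Eve a record $c$ containing the announcements, the emitted photon numbers, the set of good rounds, and Bob's raw bits in all other kept rounds. This can only help her. For each $c$, let $|\psi_c\rangle$ be an unnormalized purification of the state of Alice's systems, the good qubits and Eve's system, so that $\sum_c\|\psi_c\|^2=1$. Records with $\ell=0$ contribute nothing to the secrecy error, and we drop them.

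Let $\Pi=\sum_{\mathbf x}\oprod{\mathbf x}{\mathbf x}\otimes\Pi_{\mathbf x}$, where $\mathbf x$ is the string of labels of the good rounds and $\Pi_{\mathbf x}$ projects on the spins satisfying Eq.~(\ref{eq:kappa}) for both $x$. Let $V$ be an isometry performing Bob's measurement $\tilde A_{\mathbf z}=\bigotimes_i\tilde A_{z_i}$ and recording $\mathbf z$. Let $\Pi'$ project on the pairs $(\mathbf x,\mathbf z)$ satisfying Eq.~(\ref{eq:inbox}). For $|\psi_c'\rangle=\Pi'V\Pi|\psi_c\rangle$, the previous subsection gives
\begin{equation}\label{eq:smooth}
\sum_c\|V\psi_c-\psi_c'\|^2=\sum_c\Big(\|(I-\Pi')V\psi_c\|^2+\|\Pi'V(I-\Pi)\psi_c\|^2\Big)\leq\epsilon^2 .
\end{equation}

Fix a pair $(\mathbf x,\mathbf z)$ allowed by $\Pi'$, so that $m\geq m^L$. The subspace of $n$ qubits with spin $n/2-\kappa$ has dimension
\begin{equation}
(n-2\kappa+1)\left[\binom n\kappa-\binom n{\kappa-1}\right]\leq(n+1)2^{nH(\kappa/n)} .
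\end{equation}
There are at most $(N+1)^2$ pairs $(\kappa_+,\kappa_-)$, and each allowed pair has $\kappa_++\kappa_-\leq me^U\leq m/2$. Concavity of $H$ gives
\begin{equation}
\tr\Pi_{\mathbf x}\leq(N+1)^42^{mH(e^U)} .
\end{equation}
The projector $\Pi_{\mathbf x}$ is invariant under all permutations that preserve $\mathbf x$. So $\tr(\Pi_{\mathbf x}\tilde A_{\mathbf z})$ is constant on the orbit of $\mathbf z$ under these permutations. The size of the orbit is
\begin{equation}
\prod_x\binom{n_x}{n_{x,0}}\geq(N+1)^{-2}\,2^{\sum_xn_xH(n_{x,0}/n_x)} .
\end{equation}
The operators $\tilde A_{\mathbf z}$ are positive and sum to the identity. Dividing $\tr\Pi_{\mathbf x}$ by the size of the orbit, we find
\begin{equation}\label{eq:guess}
\|\Pi_{\mathbf x}\tilde A_{\mathbf z}\Pi_{\mathbf x}\|\leq\tr(\Pi_{\mathbf x}\tilde A_{\mathbf z})\leq(N+1)^62^{-H_*}=:q_c .
\end{equation}
This bound uses no knowledge of $\tilde A_0$ and $\tilde A_1$.

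Let $|\psi_{c,\mathbf x}\rangle=\langle\mathbf x|\psi_c\rangle$. For any measurement $\{W_{\mathbf z}\}$ by Eve, the weight of a correct guess in $\psi_c'$ is
\begin{equation}
\sum_{(\mathbf x,\mathbf z)\ {\rm allowed}}\langle\psi_{c,\mathbf x}|\,\Pi_{\mathbf x}\tilde A_{\mathbf z}\Pi_{\mathbf x}\otimes W_{\mathbf z}\,|\psi_{c,\mathbf x}\rangle\leq q_c\|\psi_c\|^2 .
\end{equation}
Now run the rest of the real protocol on $\psi'_c$. Alice's postponed measurement does not change the state of Bob and Eve. Bob's messages multiply the guessing weight by at most $2^{\lambda_{\rm EC}+\lceil\log(1/\epsilon)\rceil}$. Restricting to successful verification, without renormalizing, can only lower it.

We use the leftover hash lemma~\cite{Ren05,TSSR11}, with the min-entropy written as a guessing probability~\cite{KRS09}. It states that, for a state of trace $t$ and optimal guessing weight $G$, two-universal hashing to $\ell$ bits has secrecy error at most $\frac12\sqrt{2^\ell tG}$. By Eq.~(\ref{eq:ell}), the error for $\psi_c'$ is at most $\epsilon\|\psi_c\|^2$. These errors sum to at most $\epsilon$.

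The trace distance between the states $V\psi_c$ and $\psi_c'$ is at most $\|\psi_c\|\,\|V\psi_c-\psi_c'\|$. By Eq.~(\ref{eq:smooth}) and the Cauchy--Schwarz inequality, these distances sum to at most $\epsilon$. Replacing $\psi_c'$ by $V\psi_c$ therefore moves each of the real and ideal outputs by at most $\epsilon$. The total secrecy error is at most $3\epsilon$, which proves the theorem.

\section{Key rates}\label{sec:rates}
\subsection{Some special cases}
We evaluate Eq.~(\ref{eq:ell}) analytically in the linear loss model of the Appendix. Detector $j$ has overall efficiency $\eta_j$, which includes the channel and the splitting ratio, and the optical error probability is $e<1/2$. The model only predicts the counts; security does not depend on it. We assume that the contrasts are positive. For $\delta=0$, no dark counts and sufficiently high loss, this holds whenever $\eta_j(1-e)>\eta_{\bar j}e$ for all $j$. That condition puts no restriction on the ratio between the two bases.

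Take $N\to\infty$, followed by the limit of weak decoys and rare tests. Without dark counts, the Appendix shows that
\begin{equation}\label{eq:limits}
\frac{n^L_{x,j}}{N_1}\to(1-\delta)\frac{\eta_j}2,\qquad
\frac{n^U_{x,j}}{N_1}\to\frac{\eta_j}2,\qquad
e^U\to\min\left\{\tfrac12,e_\delta\right\},\qquad e_\delta=\frac{e}{1-\delta(1-e)} .
\end{equation}
For $\delta=0$, the key rate per pulse is therefore
\begin{equation}\label{eq:rate}
R=\mu_Ke^{-\mu_K}\,\frac{\eta_0+\eta_1}2\,\big[H(p)-H(e)\big]-f_eS_KH(E_K),\qquad p=\frac{\eta_0}{\eta_0+\eta_1},
\end{equation}
whenever this is positive. Here $S_K$ is the probability that a $K$ round is kept, $E_K$ is the error rate of the kept rounds, and $f_e$ is the inefficiency of error correction.

The efficiencies $\eta_\pm$ do not appear in Eq.~(\ref{eq:rate}). If $\eta_0=\eta_1$, as in the channel model of Ref.~\cite{YZW}, the bracket is $1-H(e)$. We then recover their asymptotic formula for the $Z$-basis key, now with a proof and with no calibrated parameter.

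The result is also stable in $\delta$. Let $\eta_0=\eta_1$ and $e_\delta\leq1/2$, and suppose that $H(e_\delta)\leq\log(2-\delta)$. The derivatives $\log(n_x/n_{x,j})-H(e_\delta)$ of the function in Eq.~(\ref{eq:Hstar}) are then non-negative on the limiting region. The minimum is at the lower corner, and the bracket in Eq.~(\ref{eq:rate}) becomes
\begin{equation}
(1-\delta)\big[1-H(e_\delta)\big].
\end{equation}
Only the variation of the receiver enters $\delta$. Uncertainty about its static parameters costs nothing here.

\subsection{Comparison with a perfectly calibrated receiver}
Suppose that Alice sends ideal BB84 states and that both parties know that $A_j=\eta_j\oprod jj$. Let Eve apply independent bit and phase flips to each single photon, each with probability $e$, and keep the purification. This standard attack (cf.~Ref.~\cite{BT19}) reproduces all single-photon statistics of our model.

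Conditioned on a $Z$ click, Bob's bit has distribution $(p,1-p)$. Eve holds a classical record of the bit flip, which is independent of Bob's bit. Given that record, she holds one of the two states $\sqrt{1-e}\,|0\rangle\pm\sqrt e\,|1\rangle$, according to Bob's bit. Their mixture has determinant $4p(1-p)e(1-e)$. Hence
\begin{equation}\label{eq:upper}
H(Z_B|E)=H(p)-H(e'),\qquad e'(1-e')=4p(1-p)e(1-e).
\end{equation}
No analysis can assign more asymptotic secrecy to these raw bits, however well the receiver is calibrated.

For $\eta_0=\eta_1$ we have $e'=e$, so the bracket in Eq.~(\ref{eq:rate}) is optimal. Otherwise the gap is of second order in $p-1/2$. Table~\ref{tab:compare} gives some values.

\begin{table}[htbp]
\begin{tabular}{c|ccc}
\hline\hline
$\eta_0/\eta_1$ & $1$ & $1.2$ & $2$\\
\hline
Achieved without calibration, Eq.~(\ref{eq:rate}) & $0.791$ & $0.785$ & $0.709$\\
Upper bound with perfect calibration, Eq.~(\ref{eq:upper}) & $0.791$ & $0.786$ & $0.728$\\
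\hline\hline
\end{tabular}
\caption{\label{tab:compare}Asymptotic secrecy per sifted single photon, before error correction, obtained by substituting $e=3.3\%$ in the two closed formulas. Here $\delta=0$ and there are no dark counts. The values do not depend on $\eta_\pm$.}
\end{table}

\section{Conclusion}\label{sec:conclusion}
The biased-basis protocol with four intensities and no vacuum source is composably secure with a passive receiver whose splitting ratio, efficiencies, dark count rates and qubit optics are unknown. The counts of the protocol replace the calibration, provided that the key is taken from Bob's bits. For a static receiver with balanced key detectors and no dark counts, the asymptotic single-photon secrecy equals the best value possible with perfect calibration.

The result has limits. Variation with time or optical mode must still be bounded through $\delta$. We do not cover active basis choice or detector memory; the latter is treated for characterized receivers in Ref.~\cite{WTN25}. We have also chosen simple statistical bounds, and we do not claim a longer key at finite $N$ than is known for an exactly calibrated receiver.

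\appendix
\section{Linear loss model}
A photon sent in state $\phi$ is absorbed by detector $j$ with probability
\begin{equation}
P_{j,j}=\eta_j(1-e),\qquad P_{\bar j,j}=\eta_je,\qquad
P_{\phi,j}=\eta_j/2\quad\text{if $\phi$ and $j$ are in different bases},
\end{equation}
where all $\eta_j>0$. For a pulse from source $v$, the detectors click independently with probabilities $1-(1-d_j)\exp(-\mu_vP_{\phi,j})$. With $d=\sum_jd_j$, the yields are
\begin{equation}\label{eq:honest}
s_0(j)=d_j,\qquad s_{1,x}(j)=d_j+(1-d_j)P_{x,j},\qquad
s_{1,x}(\mc)\leq d\Big(d+\sum_jP_{x,j}\Big).
\end{equation}
The last bound holds because a multiple click from one photon needs either two dark counts, or one dark count and an absorption.

We take the limits in the following order. As $N\to\infty$ at fixed $\epsilon$, both $\underline S$ and $\overline S$ converge in probability to the click probabilities, and $\theta\to1/(1-\delta)$. As $\mu_{Z_1}\to0$, both bounds in Eq.~(\ref{eq:s0}) converge to $s_0(O)$. As $\mu_{X_1}\to0$, both bounds in Eq.~(\ref{eq:s1}) converge to $s_{1,x}(O)$. Last, we let $p_K\to1$. This gives
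\begin{equation}
w^U_{x,j}\to s_{1,x}(j),\qquad
w^L_{x,j}\to(1-\delta)\left[s_{1,x}(j)-\frac{s_{1,x}(\mc)}{g_j}\right]-d_j .
\end{equation}
For $d=0$ these limits are $P_{x,j}$ and $(1-\delta)P_{x,j}$. Then $r\to e/[(1-\delta)(1-e)]$, which proves Eq.~(\ref{eq:limits}). By Eq.~(\ref{eq:honest}), dark counts shift each limit by $O(d)$ as long as the contrasts stay bounded away from zero.

Finally, let $d=0$ and multiply all $\eta_j$ by a common factor that tends to zero. Multiple clicks are of second order in this factor, so
\begin{equation}
\gamma_j\to\frac{\eta_j(1-e)-\eta_{\bar j}e}{\sum_{j'}P_{j,j'}}-\delta .
\end{equation}
This gives the condition for positive contrasts used in Sec.~\ref{sec:rates}.

\end{document}
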